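# Smaller generators for class groups under GRH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a number field of degree $n$ and absolute discriminant $\Delta$, and assume GRH. We prove that the class group of $K$ is generated by the prime ideals of norm at most $(4-\frac5{6n})\log^2\Delta$, with no exceptional fields. For large $n$ the constant improves to $4-\frac1n+O(n^{-4/3})$, and the coefficient of $1/n$ is then optimal for the method. We also obtain savings independent of the degree. The primes of norm at most $(4-\frac1{16})\log^2\Delta$ generate a subgroup of index at most $2$, and those of norm at most $2.84\log^2\Delta$ generate a subgroup of absolutely bounded index.

## 1. Introduction

Let $K$ have degree $n\ge2$ and $r_1$ real places, and put $\ell=\log\Delta$. Throughout we assume GRH, meaning the Riemann hypothesis for $\zeta(s)$ and for the $L$-functions of all characters of the class group $\mathrm{Cl}_K$.

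For $j\ge1$, let $T_K(j)$ be the least integer $T\ge1$ such that the prime ideals of norm at most $T$ generate a subgroup of $\mathrm{Cl}_K$ of index at most $j$. Put $T_K=T_K(1)$. Let $T_K'$ be the least $T$ for which this subgroup contains all squares. Then $T_K'\le T_K(2)$.

### Previous results

Bach [1] proved $T_K\le12\ell^2$ and $T_K\le(4+o(1))\ell^2$. Grenié and Molteni [4] proved $T_K\le4.01\ell^2$, together with bounds having explicit secondary terms. To my knowledge the best leading constants are those of their later paper [5]:
$$T_K\le\Big(4-\frac1{2n}\Big)\ell^2,\qquad T'_K\le\Big(4-\frac2{3n}\Big)\ell^2 .$$
These are proved outside a finite set of fields of degree at most $4$. For all fields, their constants are $4-\frac1{2n}+\frac1{2n^2}$ and $4-\frac2{3n}+\frac3{8n^2}$. They note that a saving independent of $n$ would follow from a Brun–Titchmarsh inequality stronger than those known.

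### New results

**Theorem 1.** For every $K$,
$$T_K\le\Big(4-\frac5{6n}\Big)\log^2\Delta .$$
If $n\ge3$, then also $T_K(2)\le\big(4-\frac{10}{9n}\big)\log^2\Delta$.

This improves all four bounds of [5] in every degree. For example, the constant valid for all quadratic fields drops from $3.875$ to $3.584$.

**Theorem 2.** There are absolute constants $C_0,n_0$ such that, for every $K$ of degree $n\ge n_0$,
$$T_K\le\Big(4-\frac1n+\frac{C_0}{n^{4/3}}\Big)(\log\Delta-n)^2 .$$

The next two theorems give savings that do not shrink with the degree.

**Theorem 3.** For every $K$,
$$T_K(2)\le\Big(4-\frac1{16}\Big)\log^2\Delta .$$
In particular this bound holds for $T'_K$, and it holds for $T_K$ whenever the class number is odd.

**Theorem 4.** There is an absolute constant $j_0$ such that $T_K(j_0)\le2.84\log^2\Delta$ for every $K$.

We do not obtain a degree-independent constant below $4$ for $T_K$ itself when the class number is even. Proposition 8 shows that no choice of test functions in the method takes that constant below $4-\frac1{n-1}$.

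### Method

The starting point is the criterion of [5], in which the support of the test function extends beyond $\log T$. For Theorem 1 we replace its sharp cutoff by a sloping one. For Theorem 2 we convolve with a positive definite kernel that changes sign. For Theorems 3 and 4 we use different test functions for the trivial and the nontrivial characters, so that no upper bound for the number of prime ideals of norm beyond $T$ is needed.

Averaging over all characters trivial on a subgroup is taken from the work of Lamzouri, Li and Soundararajan [6] on Dirichlet characters. Test functions that change sign were used in that setting by Carneiro, Milinovich, Quesada-Herrera and Ramos [3], and Proposition 8 sharpens a duality argument of theirs.

All numerical inequalities below can be checked with a pocket calculator.

## 2. Preliminaries

Fix $j$ and write
$$T=T_K(j),\qquad S=\sqrt T,\qquad L=\log T,\qquad w=\frac1{(1+1/j)\,n}.$$

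### Small $T$

Minkowski's bound gives $\Delta\ge m_nT^2$ with $m_n=(\pi/4)^n(n^n/n!)^2$. Here $m_2=\pi^2/4$ and $m_{n+1}/m_n\ge81\pi/64$. Hence
$$\ell\ge4\log S+0.9+1.38(n-2).\tag{1}$$
By concavity, $8\log S+1.8\ge1.1S$ on $[1,25]$. So $T\le3.31\ell^2$ when $S\le25$, which is stronger than Theorems 1 and 3. From now on we assume $S>25$. In the proofs of Theorems 2 and 4 we reduce to large $S$ separately.

### The explicit formula

A *test function* is a real, continuous, compactly supported, piecewise smooth function on $\mathbb R$. Write $\hat F(t)=\int F(x)e^{itx}dx$, $\tilde F(x)=F(-x)$ and $x_+=\max(x,0)$. For even $F$ put
$$I(F)=\int_0^\infty\frac{F(0)-F(x)}{2\sinh(x/2)}dx,\qquad J(F)=\int_0^\infty\frac{F(x)\,dx}{2\cosh(x/2)},$$
$$A(F)=(\gamma+\log8\pi)F(0)-I(F).$$
Clearly
$$F\ge G\ \text{ and }\ F(0)=G(0)\quad\Longrightarrow\quad A(F)\ge A(G).\tag{2}$$

Let $\chi$ be a character of $\mathrm{Cl}_K$, and let $\delta_\chi$ be $1$ if $\chi$ is trivial and $0$ otherwise. The Weil–Poitou formula ([7]; see [5, (3)]) says that the sum of $\hat F$ over the ordinates of the nontrivial zeros of $L(s,\chi)$ equals
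$$2\delta_\chi\int F e^{x/2}dx+F(0)\ell-nA(F)-r_1J(F)-2\sum_{\mathfrak a}\frac{\Lambda(\mathfrak a)}{\sqrt{N\mathfrak a}}\operatorname{Re}\chi(\mathfrak a)\,F(\log N\mathfrak a).\tag{3}$$
Thus (3) is nonnegative when $\hat F\ge0$.

The primes of norm less than $T$ generate a subgroup $H$ of index $h\ge j+1$. Let $\varepsilon(\mathfrak a)$ be the average of $\chi(\mathfrak a)$ over the $h-1$ nontrivial characters of $\mathrm{Cl}_K/H$. It equals $1$ on $H$ and $-1/(h-1)$ off $H$. Therefore
$$-1/j\le\varepsilon(\mathfrak a)\le1,\qquad \varepsilon(\mathfrak a)=1\ \text{ if } N\mathfrak a<T .$$

Let $F_1,F_2$ be even test functions with $\hat F_1,\hat F_2\ge0$, and put $G=F_1+F_2$. Apply (3) to $F_1$ and the trivial character, and add the average of (3) for $F_2$ over the nontrivial characters of $\mathrm{Cl}_K/H$. This gives
$$G(0)\ell\ge-2\int F_1e^{x/2}dx+nA(G)+r_1J(G)+2\sum_{\mathfrak a}\frac{\Lambda(\mathfrak a)}{\sqrt{N\mathfrak a}}\big(F_1+\varepsilon(\mathfrak a)F_2\big)(\log N\mathfrak a).\tag{4}$$

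The following lemma extends [5, (9)].

**Lemma 5.** Let $P,C$ be even test functions with $|\hat C|\le2\hat P$ and $P=0$ on $[L,\infty)$. Put $\Sigma=\sum_{\mathfrak a}\Lambda(\mathfrak a)(N\mathfrak a)^{-1/2}P(\log N\mathfrak a)$. Then
$$2P(0)\ell\ge\int(C-2P)e^{x/2}dx+2nA(P)+2r_1J(P)+4\Sigma-\frac1w\sum_{m\ge T}\frac{\Lambda(m)}{\sqrt m}\,C(\log m)_+ .$$

*Proof.* Take $F_1=2P-C$ and $F_2=2P+C$ in (4). If $N\mathfrak a<T$, then $F_1+\varepsilon F_2=4P$. Otherwise it equals $-(1-\varepsilon)C\ge-(1+1/j)C_+$. Finally, $\sum_{N\mathfrak a=m}\Lambda(\mathfrak a)\le n\Lambda(m)$. ∎

To a real piecewise smooth function $\psi$ supported in $[0,L)$ we associate the pair
$$P=\psi*\tilde\psi,\qquad C=\psi*\psi+\tilde\psi*\tilde\psi.$$
It satisfies the hypotheses of Lemma 5, and
$$\int(C-2P)e^{x/2}dx=\Big(\int\psi(x)\,2\sinh(x/2)\,dx\Big)^2.\tag{5}$$

The choice in [5] is $\psi=e^{x/2}\mathbf 1_{[0,\log R]}$. For it, (5) equals $(R-1-\log R)^2$, and the pair is
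$$P_R(x)=\big(Re^{-|x|/2}-e^{|x|/2}\big)_+,\qquad C_R(x)=e^{|x|/2}\min\big(|x|,\,2\log R-|x|\big)_+ .$$
Direct integration gives $I(P_R)=(R-1)\log4+\log R+(R-1)\log\frac R{R-1}$. Since $\gamma+\log2\pi>2.415$,
$$I(P_R)\le(R-1)\log4+1+\log R,\qquad A(P_R)\ge2.415(R-1)-1-\log R.\tag{6}$$

### Rational primes

Let $\Psi(x)=\sum_{m\le x}\Lambda(m)$, and let $\sigma$ be such that $|\Psi(x)-x|\le\sigma\sqrt x$ on $[T-1,2T]$. We use two published bounds.

* Under RH, $|\Psi(x)-x|\le\sqrt x\log^2x/(8\pi)$ for $x\ge73.2$ (Schoenfeld [8, Theorem 10]). So we may always take $\sigma=\log^2(2T)/(8\pi)$.
* $|\Psi(x)-x|\le0.94\sqrt x$ for $11<x\le10^{19}$ (Büthe [2, Theorem 2]). So we may take $\sigma=0.94$ if $S\le10^9$.

**Lemma 6.** For $0\le v\le0.45$,
$$\sum_{m\ge T}\Lambda(m)\big(v-\log(m/T)\big)_+\le T(e^v-1-v)+2.122\,\sigma Sv .$$

*Proof.* The sum equals $\int_0^v\big(\Psi(Te^u)-\Psi(T^-)\big)du$, and $\int_0^v(1+e^{u/2})\,du\le2.122v$. ∎

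## 3. Proof of Theorem 1

Let $j=1$, or let $j=2$ and $n\ge3$. Then $\frac1{2n}\le w\le\frac14$. Both assertions say that
$$2\ell\ge cS,\qquad c=(1-5w/12)^{-1/2}.$$

### The test function

Let $U,U'$ be independent and uniform on $[-0.45,\,0.9]$. Put $Z=U+U'$, $W=\min(U,U')$, and
$$\alpha=\mathbb E\,e^{wU},\qquad \nu=\mathbb E\,e^{wW},\qquad Q=\frac1w\,\mathbb E\big(e^{wZ_+}-1-wZ_+\big).$$
Let $Y=\log S+wU$ and $\tau(x)=\Pr(Y>x)$. We apply Lemma 5 to the pair associated with
$$\psi(x)=e^{x/2}\tau(x)\mathbf 1_{x\ge0},$$
and estimate its terms in turn.

*The main term.* Put $y=1+\log S$. Then (5) equals
$$\big(\mathbb E(e^Y-1-Y)\big)^2=(\alpha S-y-0.225w)^2\ge\alpha^2S^2-2\alpha S(y+0.225w)+y^2 .$$

*The archimedean terms.* For $x\ge0$,
$$P(x)=e^{-x/2}\int_x^\infty e^v\,\tau(v-x)\tau(v)\,dv .\tag{7}$$
In particular $P\ge0$ and $P(0)=\nu S-1$. Since $\tau(v)\le\tau(v-x)\le1$, formula (7) gives $P(x)\ge e^{-x/2}\big(P(0)-(e^x-1)\big)$. Thus $P\ge P_{\nu S}$, with equality at $0$. Also $\mathbb EW=0$, so $\nu\ge1$. By (2) and (6),
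$$2nA(P)+2r_1J(P)\ge4.83\,n(S-1)-2ny .$$

*Large primes.* For $x\ge0$,
$$e^{-x/2}C(x)\le\int_{\mathbb R}\tau(v)\tau(x-v)\,dv=\mathbb E(L+wZ-x)_+.$$
We have $wZ\le0.45$ and $\mathbb EZ_+=31/60$. By Lemma 6, the term subtracted in Lemma 5 is at most $QS^2+1.1\sigma S$.

*Small primes.* Let $x\ge\log2$, so that $x>1.35w$. Then $\tau(v-x)=1$ whenever $\tau(v)>0$, and (7) gives $e^{-x/2}P(x)\ge\alpha Se^{-x}-1$.

Given a prime power $m=p^k$, choose $\mathfrak p\mid p$, of residue degree $f\le n$. The ideal $\mathfrak p^k$ contributes to $\Sigma$ at least
$$f\Lambda(m)(\alpha Sm^{-f}-1)\ge n\Lambda(m)(\alpha Sm^{-n}-1),$$
as in [5, Proposition 2]. All terms of $\Sigma$ are nonnegative, so we may keep any set of $m$.

The number $\alpha$ increases with $w$, from $1$ at $w=0$ to $1.06289\ldots$ at $w=\frac14$. If $n=2$, then $w=\frac14$ and we keep $m\le11$, for which $\sum\Lambda(m)m^{-2}>0.48697$ and $\sum\Lambda(m)<10.23$. If $n=3$ we keep $m=2,3$. This gives
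$$4\Sigma\ge4.14S-82\ \ (n=2),\qquad 4\Sigma\ge1.52S-22\ \ (n=3),\qquad \Sigma\ge0\ \ (n\ge4).\tag{8}$$

### The resulting inequality

Suppose that $2\ell<cS$. Insert these estimates in Lemma 5, divide by $S$, and use $2\alpha\le2.13$ and $c\ge1$. We obtain $\Phi<0$, where
$$\Phi=\delta S-2.13\log S-1.25-1.1\sigma+4.83n-r+\frac{4\Sigma}S,$$
$$\delta=\alpha^2-Q-c\nu,\qquad r=\frac{4.83n+2ny-y^2}{S}.$$
We show that in fact $\Phi>0$.

### A lower bound for $\delta$

We have $\mathbb EZ=0.45$, $\mathbb EZ^2=0.50625$, $\mathbb EZ^3=0.5011875$, and
$$\mathbb EZ_+^k=0.45^k\,\frac{4^{k+2}-2}{9(k+1)(k+2)} .$$
Since $\alpha^2=\mathbb E\,e^{wZ}$,
$$\alpha^2-Q=1+\mathbb E\sum_{k\ge1}w^k\Big(\frac{Z^k}{k!}-\frac{Z_+^{k+1}}{(k+1)!}\Big).$$
The part of the sum with $k\ge4$ is nonnegative. For $0\le Z\le1.8$ this holds term by term, and for $Z<0$ it follows from Taylor's theorem. Hence
$$\alpha^2-Q\ge1+0.21187w+0.1668w^2+0.057w^3 .$$

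Next, $\mathbb EW^2=0.10125$, $\mathbb EW^3=0.018225$ and $\mathbb EW^4<0.025$. As $wW\le0.225$, Taylor's theorem gives $\nu\le1+0.0515w^2$. The binomial series gives
$$c\le1+0.20834w+0.0652w^2+0.026w^3\le1+0.23w.$$
So $c\nu\le1+0.20834w+0.1167w^2+0.038w^3$, and
$$\delta\ge0.0035w+0.05w^2+0.019w^3 .$$
In particular $\delta\ge0.00175/n$ always, $\delta\ge0.002$ for $n=3$, and $\delta\ge0.0042$ for $n=2$.

### Positivity of $\Phi$

We have $r\le n(4.83+2y)/S$. Thus $r\le0.54n$ for $S\ge25$, and $r\le0.03n$ for $S\ge1000$. We also have $r\le(4.83n+n^2)/S$. Finally, for any $d>0$,
$$dS-2.13\log S\ge2.13\big(1-\log(2.13/d)\big).\tag{9}$$

If $S>10^9$, then $\delta S+4.83n-r\ge0.00175S/n+4.8n\ge0.18\sqrt S$. This exceeds $2.13\log S+1.25+1.1\log^2(2S^2)/(8\pi)$, so $\Phi>0$.

Now let $S\le10^9$ and $\sigma=0.94$, so that $1.25+1.1\sigma<2.29$.

*Case $n\ge4$.* If $S\le1000$, then $\Phi\ge4\cdot4.29-2.29-14.72>0$. If $S\ge1000$, then (9) gives
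$$\Phi\ge4.8n-2.29+2.13\big(1-\log(1218n)\big).$$
This is increasing for $n\geq4$ and exceeds $0.9$ at $n=4$.

*Case $n=3$.* By (8), $\Phi\ge0.002S-2.13\log S+13.72-46/S$. For $S\le50$ this is at least $13.72-1.84-8.34>0$. For $S\ge50$ it is at least $13.72-0.92-12.72>0$, by (9).

*Case $n=2$.* By (8),
$$\Phi\ge\Phi_2(S):=0.0042S-2.13\log S+11.5-96/S.$$
For $S\ge300$, (9) gives $\Phi_2(S)\ge11.5-0.32-11.14>0$. The quadratic $S^2\Phi_2'(S)$ is positive at $25$ and negative at $300$. So the minimum of $\Phi_2$ on $[25,300]$ is at an endpoint, and $\Phi_2(25)>0.9$.

This contradiction proves Theorem 1. ∎

## 4. Proof of Theorem 2

Here $j=1$, $w=1/(2n)$, $n$ is large, and all implied constants are absolute. By (1), $\ell-n\ge n/3$. The theorem therefore holds if $S\le n/2$, and we assume $S>n/2$.

Put $a=w^{2/3}$ and $R=Se^{w/2}$. Let
$$k_a(v)=a^{-2}(a-|v|)_+,\qquad \omega=2k_a-k_{2a}.$$
Then $\omega$ is even and supported in $[-2a,2a]$, and
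$$\int\omega=1,\qquad\int|v|\,\omega(v)\,dv=0,\qquad\int|\omega|\le3,\qquad\hat\omega(t)=\hat k_a(t)\big(2-\cos^2(at/2)\big)\ge0 .$$
So Lemma 5 applies to $P=P_R*\omega$ and $C=C_R*\omega$. The moment conditions give
$$P(0)=R-1+O(a^2R),\qquad\int(C-2P)e^{x/2}dx=(R-1-\log R)^2\big(1+O(a^2)\big).$$

*Archimedean terms and small primes.* Since $|P_R'(x)|\le Re^{-|x|/2}$, the function $P-P_R$ is $O(aRe^{-|x|/2})$ and has Lipschitz constant $O(R)$. Hence
$$A(P)=A(P_R)+O\big(Ra\log(1/a)\big),\qquad J(P)\ge-O(aR).$$
For $x\ge0$, the same estimate shows that $P(x)\ge0$ if $e^x\le R/2$, and that $e^{-x/2}P(x)\ge-O(a)$ if $R/2\le e^x\le2R$. Moreover $P(x)=0$ if $e^x\ge2R$. Chebyshev's bound now gives $\Sigma\ge-O(anR)$. By (6), for large $n$,
$$2nA(P)+2r_1J(P)+4\Sigma\ge4nR .$$

*Large primes.* For $x\ge L$ write $x=L+w+u$, so that $u\ge-w$. Then
$$e^{-x/2}C(x)=g(u):=\int\omega(v)e^{-v/2}(v-u)_+\,dv .$$
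For $u\ge a$ we have $g(u)\le0$, because $\omega\le0$ on $[a,\infty)$. For $|u|\le a$ we have $g(u)=g_0(u)+O(a^2)$, where $g_0(u)=\int\omega(v)(v-u)_+dv$. On $[0,a]$,
$$g_0(u)=\frac{(2a-2u)^3-(2a-u)^3}{24a^2}\le-\frac u{24}.$$
Since $a^2=o(w)$, it follows that $g\le0$ on $[w,\infty)$.

Also $g_0(0)=0$, $g_0'(0)=-\frac12$ and $g_0''=\omega=O(1/a)$. So $g(u)=-u/2+O(w^{4/3})$ for $|u|\le w$. Consequently, for some $v_0=w+O(w^{4/3})$ and all $m\ge T$,
$$m^{-1/2}C(\log m)_+\le\tfrac12\big(v_0-\log(m/T)\big)_+ .$$
By Lemma 6, the term subtracted in Lemma 5 is at most $R^2\big(w/4+O(w^{4/3})\big)+O(R\log^2R)$.

*Conclusion.* Since $2P(0)n\le3nR$, Lemma 5 yields
$$2P(0)(\ell-n)\ge R^2\Big(1-\frac w4-O(w^{4/3})\Big)+R\big(n+w^{4/3}R-O(\log^2R)\big).$$
Considering $n\ge R^{1/3}$ and $n<R^{1/3}$ separately shows that $n+w^{4/3}R\gg R^{1/3}$. As $R>n/2$ is large, the last bracket is positive. Therefore
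$$2(\ell-n)\ge R\Big(1-\frac w4-O(w^{4/3})\Big)\geq S\Big(1+\frac1{8n}-O(n^{-4/3})\Big).$$
Squaring proves the theorem. ∎

## 5. A criterion independent of the degree

**Lemma 7.** Let $f_1,f_2,p_1,p_2$ be test functions with $p_1,p_2$ even, and put $p=p_1+p_2$. Assume:

1. $|\hat f_i|\le\hat p_i$ for $i=1,2$, and $p\ge0$;
2. $f_1\le f_2$ on $\mathbb R$, and $f_1+f_2/j\le0$ on $[0,\infty)$;
3. $p_i=0$ on $[L,\infty)$, $f_i=0$ on $(-\infty,-2L]$, and $f_1(-L)=f_2(-L)$.

Then
$$p(0)\ell\ge S\int f_1e^{u/2}du+\frac1S\int f_1e^{-u/2}du-2\int p_1e^{u/2}du+nA(p).$$

*Proof.* In (4) take
$$F_1(x)=2p_1(x)-f_1(x-L)-f_1(-x-L),$$
$$F_2(x)=2p_2(x)+f_2(x-L)+f_2(-x-L).$$
By condition 1, $\hat F_i\ge2\hat p_i-2|\hat f_i|\ge0$. By conditions 2 and 3, $G\ge2p\ge0$ and $G(0)=2p(0)$. Hence $A(G)\ge2A(p)$, $J(G)\ge0$, and the terms of (4) with $N\mathfrak a<T$ are nonnegative.

For $x\ge L$ we have $(F_1+\varepsilon F_2)(x)=(\varepsilon f_2-f_1)(x-L)$. By condition 2 this is nonnegative for $\varepsilon=1$ and for $\varepsilon=-1/j$, and so for all $\varepsilon$ in between. Thus the whole sum in (4) may be dropped. Dividing by $2$ gives the lemma. ∎

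## 6. Proof of Theorem 3

Let $j=2$. Theorem 1 covers $n\le17$, so assume $n\ge18$. Lemma 5 for the pair $P_S,C_S$, together with (6) and $S>25$, gives
$$2\ell\ge S-1-2\log S+4.47n.$$
If $S\le7500$, the right side exceeds $1.008S$, and $(2/1.008)^2<4-\frac1{16}$. So we may assume $S>7500$, and hence $L>17.8$.

### The functions $f_1,f_2$

Put $a=0.4$ and define
$$\psi_0(u)=e^{u/2}\mathbf 1_{[-17,0]}(u),\qquad f_0=\psi_0*\psi_0,\qquad \varphi(u)=e^{u/2}\,\frac{(a-|u|)_+^3}{6a^2},$$
$$f_1=f_0-\tfrac12\varphi,\qquad f_2=f_0+\varphi .$$
Condition 2 holds because $\varphi\ge0$ and $f_1+\frac12f_2=\frac32f_0$ vanishes on $[0,\infty)$.

### The majorants $p_1,p_2$

Let
$$\beta(v)=\frac{e^{v/2}}a\,\mathbf 1_{|v|\le a/2},\qquad \eta(v)=\frac2a\Big(\cosh\frac a4-\cosh\frac v2\Big)_+ .$$
Put $\psi_1=\psi_0*\beta$, and $q_i=\psi_i*\tilde\psi_i\ge0$ for $i=0,1$. Write
$$s=\tfrac12+it,\qquad B=\hat\beta(t)=\frac{\sinh(as/2)}{as/2}.$$
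Then
$$\hat f_0=\frac{(1-e^{-17s})^2}{s^2},\qquad\hat\varphi=\frac{B^2-1}{s^2},\qquad\hat q_0=|\hat f_0|,\qquad\hat q_1=|B|^2\hat q_0,\qquad\operatorname{Im}B=t\hat\eta .$$
The second and the last identities follow by integration by parts. We have $\eta(0)<0.02503$, and
$$|B|^2\le\Big(\frac{\sinh0.1}{0.1}\Big)^2<1.0034,\qquad|t\hat\eta|\le2\eta(0)<0.0501,\qquad|\hat\eta|\le a\,\eta(0)<0.011 .$$

For real $b$ one has $|b-B^2|^2=(b-|B|^2)^2+4b(\operatorname{Im}B)^2$. Taking $b=1$ and $b=3$ gives
$$|B^2-1|\le1.01,\qquad|3-B^2|\le3-|B|^2+3.01\,t^2\hat\eta^2 .$$
Since $|(1-e^{-17s})^{-2}-1|\le(1-e^{-8.5})^{-2}-1<0.00041$, we get
$$\big|\hat\varphi-(B^2-1)\hat f_0\big|\le0.00042\,\hat q_0 .$$
Therefore
$$|\hat f_1|\le\big(\tfrac12|3-B^2|+0.00021\big)\hat q_0,\qquad|\hat f_2|\le\big(|B|^2+0.00042\big)\hat q_0 .$$
As $t^2\hat q_0\le1.001$, the inequalities $|\hat f_i|\le\hat p_i$ hold with
$$p_1=1.50021\,q_0-\tfrac12q_1+1.51\,\eta*\eta,\qquad p_2=q_1+0.00042\,q_0 .$$
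Their sum is
$$p=1.50063\,q_0+\tfrac12q_1+1.51\,\eta*\eta\ge0,$$
so condition 1 holds. The $p_i$ are supported in $[-17.4,17.4]$, the $f_i$ are supported in $[-34,0.4]$, and $\varphi(-L)=0$. So condition 3 holds too.

### The main terms

We have $q_0(0)=1-e^{-17}$ and $(\eta*\eta)(0)\le a\,\eta(0)^2$. If $V$ is uniform on $[-a/2,a/2]$, then $\psi_1(u)\le e^{u/2}\Pr(V\ge u)$. Hence
$$q_1(0)\le\int e^u\Pr(V\ge u)^2du=\frac{2e^{-a/2}(e^a-1-a)}{a^2}<0.93975 .$$
It follows that $1.5\le p(0)\le1.9709$. Evaluating the formulas for $\hat f_0$ and $\hat\varphi$ at $s=1$ gives
$$\int f_1e^{u/2}du=(1-e^{-17})^2-\frac12\Big(\Big(\frac{\sinh0.2}{0.2}\Big)^2-1\Big)>0.99329 .$$

### The remaining terms

First, $\int f_1e^{-u/2}du=17^2-a^2/24>0$. Next, $\int q_0e^{u/2}du\le17$ and $\int(\eta*\eta)e^{u/2}du\le0.012^2$, so
$$2\int p_1e^{u/2}du<51.1.$$

The bounds for $\hat\eta$ give $\hat\eta^2\le0.003\,\hat q_0$, and hence $\hat p\le2.01\,\hat q_0$. Now $F(0)-F(x)=\frac1{2\pi}\int\hat F(t)(1-\cos tx)\,dt$ for even $F$, so $I(p)\le2.01\,I(q_0)$. Since $q_0=e^{-17}P_{e^{17}}$, (6) gives $I(q_0)<1.387$. Using $\gamma+\log8\pi>3.8$, we find
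$$nA(p)\ge18\,(3.8\cdot1.5-2.01\cdot1.387)>52 .$$

Lemma 7 therefore gives $1.9709\,\ell\ge0.99329\,S$. Thus $S<1.9843\,\ell$, and $1.9843^2<4-\frac1{16}$. ∎

## 7. Proof of Theorem 4

Let $f(u)=\frac8{15}(e^{u/8}-e^{2u})\mathbf 1_{u\le0}$. Then
$$\hat f(t)=\frac1{(\frac18+it)(2+it)},\qquad\int fe^{u/2}du=0.64,\qquad\max f=\tfrac12\,16^{-1/15}<0.4157 .$$
Put $k(\theta)=\big(\frac1{64}\cos^2\theta+4\sin^2\theta\big)^{1/2}$ and
$$q(u)=\frac1\pi\int_0^{\pi/2}\frac{e^{-k(\theta)|u|}}{k(\theta)}\,d\theta .$$
Then $q(u)\ge q(0)e^{-2|u|}$, and
$$\hat q(t)=\frac2\pi\int_0^{\pi/2}\frac{d\theta}{k(\theta)^2+t^2}=|\hat f(t)|.$$
By Gauss's formula, $q(0)=1/\big(2\operatorname{AGM}(\frac18,2)\big)$. Three steps of the iteration give $\operatorname{AGM}(\frac18,2)>0.754604$, so $q(0)<0.6626$.

Let $\lambda_M(u)=(1-|u|/M)_+$, which has nonnegative Fourier transform. For $M'\ge M$ set
$$f_2=p_2=0.4157\,\lambda_{M'},\qquad f_1=f\lambda_M-f_2/j,\qquad p_1=q\lambda_M+f_2/j .$$
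Condition 1 of Lemma 7 holds because $|\hat f*\hat\lambda_M|\le\hat q*\hat\lambda_M$. Condition 2 holds once $M'$ is large in terms of $M$, since then $f\lambda_M\le f_2$.

Moreover $p\ge p(0)e^{-2|u|}\lambda_M$, with equality at $0$. As $M\to\infty$,
$$A(e^{-2|u|}\lambda_M)\to\gamma+\log8\pi-\tfrac83>0.$$
By (2), $A(p)\ge0$ for large $M$.

We have $(0.6626+0.4157)/0.64<1.685$. So we can fix first $M$, then $M'$, then $j$, all independent of $K$, such that conditions 1 and 2 hold, $A(p)\ge0$, and
$$p(0)<1.685\int f_1e^{u/2}du .$$
Condition 3 holds whenever $S$ exceeds an absolute constant. In all cases, then, Lemma 7 gives $S\le1.685\,\ell+O(1)$ with an absolute implied constant.

Since $1.685^2<2.84$, we have $T_K(j)\le2.84\ell^2$ whenever $\Delta$ exceeds an absolute constant. Only finitely many fields remain. Take $j_0$ to be the largest of $j$ and their class numbers. ∎

## 8. The limit of the method for index 2

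This section is not used in the proofs above. The method behind [5] and Theorems 1 and 2 has the following general form, for fixed $n$ and $\Delta\to\infty$.

Let $\chi$ be a quadratic character equal to $1$ on the ideals of norm less than $T$. One applies the explicit formula to $\zeta_K$ and $L(s,\chi)$, with weights $f_1(u)$ and $f_2(u)$ in the variable $u=\log(N\mathfrak a/T)$. The zeros are estimated in absolute value, at a cost of $(\|f_1\|+\|f_2\|+o(1))\ell$, where $\|f\|=\frac1{2\pi}\int|\hat f|$. The primes are estimated by $\sum_{N\mathfrak a=m}\Lambda(\mathfrak a)\le n\Lambda(m)$. This leaves the main term $S\mathcal J$, where
$$\mathcal J=\int f_1e^{u/2}du-n\int_{-\infty}^0(f_1-f_2)_+e^{u/2}du-n\int_0^\infty(f_1+|f_2|)_+e^{u/2}du .$$
The resulting coefficient of $\ell^2$ is $\big((\|f_1\|+\|f_2\|)/\mathcal J\big)^2$.

**Proposition 8.** Let $f_1,f_2$ be real, continuous and integrable, vanish for large $u$, and have integrable Fourier transforms. If $\mathcal J>0$, then
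$$\Big(\frac{\|f_1\|+\|f_2\|}{\mathcal J}\Big)^2\ge4-\frac1{n-1}.$$

*Proof.* Put $b=2n-2$, $d=1/\big(b+\sqrt{b(b+1)}\big)$ and $v=2\log(1+d)$. Let $\mu$ equal $\frac12$ on $(-\infty,0)$, $1-n$ on $[0,v]$, and $0$ on $(v,\infty)$.

The quantity $(1-\mu)f_1-\mu f_2$ is at most $n(f_1-f_2)_+$ for $u<0$, and at most $n(f_1+|f_2|)_+$ for $u\ge0$. With $g=\mu e^{u/2}$, it follows that
$$\mathcal J\le\int(f_1+f_2)\,g\le(\|f_1\|+\|f_2\|)\sup|\hat g| .$$

For $s=\frac12+it$ we have $2s\hat g(t)=b+1-be^{sv}$. Put $\kappa=1-bd=d\sqrt{b(b+1)}$. Since $(1+d)v^2\le4d^2$,
$$|2s\hat g(t)|^2=(1-bd)^2+2b(b+1)(1+d)(1-\cos tv)\le\kappa^2(1+4t^2).$$
So $|\hat g|\le\kappa$. Finally,
$$\kappa^{-2}=\Big(1+\sqrt{\tfrac b{b+1}}\Big)^2\ge4\Big(1+\frac1b\Big)^{-1/2}\ge4-\frac2b=4-\frac1{n-1}.\qquad∎$$

Thus the coefficient of $1/n$ in Theorem 2 cannot be improved by a change of test functions alone.
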